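\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\HH}{\mathbb H}
\newcommand{\K}{\mathcal K}
\newcommand{\Q}{\mathcal Q}
\newcommand{\E}{\mathcal E}
\newcommand{\B}{\mathcal B}
\newcommand{\hf}{H_{\rm f}}
\newcommand{\hp}{h_{\rm p}}
\newcommand{\pf}{H_{\rm PF}}
\newcommand{\ma}{{\rm m}}
\newcommand{\ex}{{\rm e}}
\newcommand{\vp}{\hat\varphi}
\newcommand{\be}{\mathbf e}
\newcommand{\jx}{\langle x\rangle}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\spec}{spec}
\DeclareMathOperator{\Ran}{Ran}
\DeclareMathOperator{\Tr}{Tr}

\title{Multiplicity of ground states of the Pauli--Fierz model with spin:
every even number occurs at every nonzero coupling}
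\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study one electron with spin $1/2$, bound by an external potential and
minimally coupled to the massless radiation field. For a fixed potential and
small charge, the ground state is known to be exactly two-fold degenerate. We
show that this fails in general. For every nonzero charge, every radial
ultraviolet cutoff and every $n\geq1$, there is a potential for which the
multiplicity of ground states is exactly $2n$. The potential can be chosen
smooth and compactly supported, or as the Coulomb potential of finitely many
fixed protons. For a single nucleus of sufficiently large charge we prove
that the multiplicity is two, at any coupling. No infrared regularization is
used.
\end{abstract}

{\footnotesize\tableofcontents}

\section{Preliminaries}

\subsection{Boson Fock space and quantized fields}

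Let $\mathcal F_{\rm b}$ be the boson Fock space over the one-photon space
$$\mathcal W:=\{f\in L^2(\R^3;\C^3)\mid k\cdot f(k)=0\},$$
with vacuum $\Omega$, creation operators $a^\dagger(f)$ and annihilation
operators $a(f)=a^\dagger(f)^*$. We put $\phi(f):=a^\dagger(f)+a(f)$,
$\omega(k):=|k|$, $\hf:=d\Gamma(\omega)$ and $N:=d\Gamma(1)$. Scalar products
are linear in the second entry. If $K$ is self-adjoint and bounded below, then
$K(\cdot,\cdot)$ is its closed form, $K[\psi]:=K(\psi,\psi)$, and
$$\ma(K):=\dim\ker(K-\inf\spec K)$$
is the multiplicity of its ground states. We write
$\B_R:=\{x\in\R^3\mid |x|<R\}$.

The mass $m$, the charge $e$ and the ultraviolet cutoff $\vp$ are fixed
throughout the paper. They are subject only to the following assumption.
\begin{description}
\item[(A)] $m>0$ and $e\in\R\setminus\{0\}$. The function $\vp$ is real,
radial and not a.e.\ zero, and $(1+|k|)^j\vp(k)$ is bounded for every $j$.
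\end{description}
Sharp cutoffs and radial Schwartz functions are allowed, and $\vp$ need not
vanish at $k=0$. The vector potential $A$ and the magnetic field
$B={\rm rot}\,A$ are defined by $\xi\cdot A(x):=\phi(g_{x,\xi})$ and
$\xi\cdot B(x):=\phi(b_{x,\xi})$ for $\xi\in\R^3$, with the form factors
$$g_{x,\xi}(k):=\frac{\vp(k)\ex^{-ikx}}{\sqrt{2\omega(k)}}
\Big(\xi-\frac{(k\cdot\xi)k}{|k|^2}\Big),\qquad
b_{x,\xi}(k):=\frac{\vp(k)\ex^{-ikx}}{\sqrt{2\omega(k)}}\,ik\times\xi .$$
The form factors satisfy $f(-k)=\overline{f(k)}$, so all components of $A$ and
$B$, at all points, commute. Let
$$\K:=\C^2\otimes\mathcal F_{\rm b},\qquad \Q:=\C^2\otimes D(\hf^{1/2}),$$
where $\Q$ carries the graph norm. The operator $\phi(f):\Q\to\K$ has norm at
most $2(\|f\|+\|f/\sqrt\omega\|)$. Hence $A(x)$ and $B(x)$ are bounded smooth
functions of $x$ with values in the bounded operators from $\Q$ to $\K$.
Moreover $A(x)$ maps $D(\hf)$ into $\Q$.

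\subsection{The Pauli--Fierz model with spin $1/2$}

For a real potential $V\in L^2(\R^3)+L^\infty(\R^3)$ let
$\hp(V):=-\frac1{2m}\Delta+V$ on $L^2(\R^3)$, and
$$\pf(V):=\frac1{2m}(-i\nabla-eA(x))^2-\frac e{2m}\sigma\cdot B(x)+V+\hf
\quad\mbox{on } L^2(\R^3;\K).$$
Here $\sigma=(\sigma_1,\sigma_2,\sigma_3)$ are the Pauli matrices. For every
$e$ this operator is bounded below and self-adjoint on $D(\Delta)\cap D(\hf)$,
and the same is true when $\omega$ is replaced by $\omega+\nu$, $\nu>0$, in
$\hf$ \cite{H02,HH}. Its form domain is $H^1(\R^3;\K)\cap L^2(\R^3;\Q)$.

We single out the Hamiltonian of a spin pinned at the point $x$,
$$h(x):=\hf-\frac e{2m}\sigma\cdot B(x)-E_0\quad\mbox{on }\K,$$
where the constant $E_0$ is chosen so that $\inf\spec h(x)=0$. It does not
depend on $x$. The domain of $h(x)$ is $D(\hf)$, and $h(x)[\psi]+\|\psi\|^2$
is comparable to $\|\psi\|_\Q^2$, uniformly in $x$. Put
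$$H(V):=\pf(V)-E_0,\qquad E(V):=\inf\spec H(V),\qquad D:=\nabla-ieA(x).$$
Then
\begin{equation}\label{form}
H(V)[\Psi]=\int\big(\E_\Psi(x)+V(x)\|\Psi(x)\|^2\big)dx,\qquad
\E_\Psi(x):=\frac{\|D\Psi(x)\|^2}{2m}+h(x)[\Psi(x)]\geq0 .
\end{equation}
For every bounded real vector field $f$ we have
${\rm Re}(\Psi,(D+if)\Psi)_\K=\frac12\nabla\|\Psi\|_\K^2$. This gives the
diamagnetic inequality
\begin{equation}\label{dia}
\big|\nabla\|\Psi(x)\|\big|\leq\|(D+if)\Psi(x)\| .
\end{equation}

\subsection{Symmetries}\label{sym}

The translations $T_y:=\Gamma(\ex^{-iky})$ satisfy $T_yA(x)T_y^*=A(x+y)$ and
$T_yh(x)T_y^*=h(x+y)$.

For $O\in O(3)$ choose $s\in SU(2)$ with
$s(\xi\cdot\sigma)s^*=(\det O)(O\xi)\cdot\sigma$. Let $U$ be the tensor product
of $s$ with the unitary operator on $\mathcal F_{\rm b}$ induced by
$f\mapsto Of(O^{-1}\cdot)$. Then $U(\xi\cdot A(x))U^*=(O\xi)\cdot A(Ox)$,
$Uh(x)U^*=h(Ox)$ and $UT_y=T_{Oy}U$.

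Let $\theta_0v:=\sigma_2\bar v$ on $\C^2$. Time reversal $\theta$ is the tensor
product of $\theta_0$ with the conjugation on $\mathcal F_{\rm b}$ induced by
$f(k)\mapsto-\overline{f(-k)}$. It is antiunitary, $\theta^2=-1$, and it
reverses the signs of $A$, $B$ and $\sigma$. Thus it commutes with $T_y$,
$h(x)$, $D$ and $H(V)$. In particular $\ma(\pf(V))$ is even whenever it is
finite.

The $2\times2$ matrices commuting with $\theta_0$ form the algebra of
quaternions
$$\HH:=\R1\oplus\R i\sigma_1\oplus\R i\sigma_2\oplus\R i\sigma_3 .$$

\subsection{Multiplicity}

Ground states of $\pf(V)$ were constructed by Bach, Fr\"ohlich and Sigal
\cite{BFS} for small $e$, and by Griesemer, Lieb and Loss \cite{GLL} for all
$e$. The ground state energy is the bottom of the essential spectrum, so the
perturbation theory of isolated eigenvalues says nothing about their number.

Without spin, the ground state is unique for every $e$, by a Perron--Frobenius
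argument of Hiroshima \cite{H00}. With spin and $e=0$ the multiplicity is
$2\,\ma(\hp(V))=2$. Hiroshima and Spohn \cite{HS} showed that it remains two
for small $e$. Hiroshima \cite{H05} used asymptotic fields to establish the
underlying formula for the photon number, and proved for a wide class of models
that a weak coupling does not increase the multiplicity. In both papers the
admissible size of $e$ depends on $V$.

For arbitrary $e$, Loss, Miyao and Spohn \cite{LMS} obtained the lower bound
two for even potentials from Kramers' theorem, following \cite{MS}. Finiteness
of the multiplicity at arbitrary coupling is studied for abstract models in
\cite{Ta}. These results leave open whether the smallness of $e$ is needed:
\begin{quote}
Is $\ma(\pf(V))=2$ for every $e$ and every potential $V$ that binds the
electron?
\end{quote}
The spinless case suggests a positive answer, and we know of no earlier
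counterexample. We show that the answer is negative for each $e\neq0$, and we
determine all possible values of the multiplicity.

\subsection{Main results and strategies}

Under {\bf (A)} we prove the following.
\begin{description}
\item[(m1)] $\ma(\pf(-Z/|x|))=2$ for all sufficiently large $Z$
(Theorem \ref{main1}).
\item[(m2)] For every $n\geq1$ there is a real $V\in C_0^\infty(\R^3)$ with
$\ma(\pf(V))=2n$ (Theorem \ref{main2}).
\item[(m3)] Fix any $Z>0$. As $V$ ranges over the potentials
$-Z\sum_{l=1}^M|x-R_l|^{-1}$, with $M\geq1$ and distinct $R_l$, the set of
values of $\ma(\pf(V))$ is exactly $\{2,4,6,\dots\}$ (Theorem \ref{main3}).
\end{description}
With the physical value of $e$ and $Z=e^2/4\pi$, (m3) concerns one electron and
finitely many fixed protons. For all these potentials $\hp(V)$ has a simple
ground state. The extra degeneracy is therefore created by the radiation field.

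The proof of (m2) has three parts.

First, the pinned Hamiltonian $h(x)$ has exactly two ground states at every
coupling, and the mean magnetic field in them is a nonzero multiple of
$\sigma$. This follows from a positivity argument in each angular momentum
sector, in the manner of Lieb and Mattis \cite{LM}.

Second, we join deep wells by thin wires. In a well the electron is described
by a ground state of $h$, that is, by a vector in $\C^2$. A wire contributes a
hopping amplitude in $\HH$. For a short straight wire the amplitude is
positive. At a corner the electron picks up the flux of the magnetic field of
its own spin, and the amplitude is not real. Long staircases accumulate this
small rotation. In this way every traceless Hermitian $n\times n$ matrix
$\lambda$ over $\HH$ becomes the effective Hamiltonian of a potential.

Third, $\lambda=0$ gives a $2n$-fold degeneracy only to leading order. We make
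it exact by a fixed point argument in $\lambda$.

Prescribing multiplicities through weighted graphs, with a topological argument
to absorb the errors, is the method of Colin de Verdi\`ere \cite{CdV}. Large
ground state multiplicities for external classical magnetic fields were found
in \cite{CT}. Here there is no external magnetic field. There is also no
spectral gap, and hence no isolated cluster of eigenvalues to follow. We use a
soft photon bound that is uniform in the potential, and we apply Kakutani's
theorem directly to the spaces of ground states.

For (m3) we imitate a given potential by equal point charges on a closed
surface. The relation between such charge distributions and equal-weight
quadrature goes back to Korevaar and Meyers \cite{KM}.

Section 2 contains the soft photon bound. Section 3 treats the pinned spin and
proves (m1). The wires are studied in Section 4. Sections 5 and 6 prove (m2)
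and (m3). A compactness lemma is proved in Section 7.

\section{Soft photons in ground states}

\subsection{A bound uniform in the potential}

We call $V$ \emph{$(R,c)$-binding}, with $c>0$, if
$H(V)[\Psi]\geq(E(V)+c)\|\Psi\|^2$ for all $\Psi$ in the form domain that
vanish on $\B_R$. By \eqref{form},
\begin{equation}\label{bind}
E(V)\leq1\ \mbox{ and }\ V\geq2\mbox{ outside }\B_R
\quad\Longrightarrow\quad V\mbox{ is $(R,1)$-binding}.
\end{equation}

In this section $K$ is either $h(0)$, or $H(V)$ with an $(R,c)$-binding $V$.
For $\nu\geq0$ we put $\omega_\nu:=\omega+\nu$ and
$$L:=K+\nu N-\inf\spec(K+\nu N).$$
Vectors with finitely many photons form a core of $K$, so
$\inf\spec(K+\nu N)\to\inf\spec K$ as $\nu\to0$. We take $\nu$ so small that,
in the case $K=H(V)$, we have $L\geq c/2$ on vectors vanishing on $\B_R$. Let
$\Pi_r:=\Gamma(1_{\{\omega\geq r\}})$ be the projection onto the states without
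photons of energy below $r$.

The next lemma uses the commutator with $x$ as in \cite{BFS,GLL,H05}. What we
need in addition is that the constant does not involve the kinetic energy of
the electron, which will be very large.

\begin{lemma}\label{soft}
There is a constant $C$, depending only on $R,c,e,m,\vp$, such that
$$\|(1-\Pi_r)\Psi\|\leq Cr\|\Psi\|\qquad\mbox{for all }\Psi\in\ker L,\ 0<r\leq1.$$
\end{lemma}

\begin{proof}
Let $K=H(V)$ and $\|\Psi\|=1$. Put $\|\Phi\|_L^2:=L[\Phi]+\|\Phi\|^2$. For a
bounded complex vector field $f$ on $\R^3$ define the current form
$$j_f(\Phi,\Phi'):=\frac i{2m}\big\{(D\Phi,f\Phi')-(\bar f\Phi,D\Phi')\big\}.$$

{\bf (Step 1)} For a bounded real Lipschitz function $\chi$, the equation
$L\Psi=0$ gives
\begin{equation}\label{ims}
L[\chi\Psi]=\frac1{2m}\big\||\nabla\chi|\Psi\big\|^2,\qquad
j_{\nabla\chi}(\Phi,\Psi)=iL(\Phi,\chi\Psi).
\end{equation}
Take $\chi=\min\{(|x|-R)_+,M\}$ and let $M\to\infty$. The binding condition
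yields $\|(|x|-R)_+\Psi\|^2\leq1/(mc)$. By truncation, \eqref{ims} then extends
to all real Lipschitz functions. In particular $\|\jx\Psi\|_L\leq C$, where
$\jx:=(1+|x|^2)^{1/2}$.

{\bf (Step 2)} Let $f$ be real with $|f|\leq1$, and let
$E_{\rm p}:=\inf\spec\hp(V)$. By \eqref{dia},
$$\frac1{2m}\|D\Phi\|^2\pm j_f(\Phi,\Phi)+\frac1{2m}\|f\Phi\|^2+(\Phi,V\Phi)
\geq E_{\rm p}\|\Phi\|^2 .$$
Trial states without photons show that $\inf\spec(K+\nu N)\leq E_{\rm p}+C$,
with $C$ independent of $V$. Since $h(x)\geq0$, we obtain
$|j_f(\Phi,\Phi)|\leq C\|\Phi\|_L^2$. By polarization and linearity in $f$,
\begin{equation}\label{cur}
|j_f(\Phi,\Phi')|\leq C\|f\|_\infty\|\Phi\|_L\|\Phi'\|_L
\end{equation}
for all bounded complex $f$.

{\bf (Step 3)} Let $a(k)$ be the annihilation kernel for a real polarization
vector $\epsilon=\epsilon(k)$. The vector $a(k)\Psi$ is defined for a.e.\ $k$,
because $\Psi\in D(\hf^{1/2})$. We claim that for a.e.\ $k$ and all
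$\Phi\in D(L)$,
\begin{equation}\label{pull}
((L+\omega_\nu)\Phi,a(k)\Psi)=\frac{e\vp(k)}{\sqrt{2\omega}}
\Big\{j_{\epsilon\ex^{-ikx}}(\Phi,\Psi)
-\frac i{2m}\big(\Phi,\sigma\cdot(k\times\epsilon)\ex^{-ikx}\Psi\big)\Big\}.
\end{equation}
Let $\Phi$ run through a countable set, dense in $D(L)$, of vectors that are
smooth and compactly supported in $x$ and have finitely many photons of bounded
energy. For bounded $F\in\mathcal W$ with compact support away from $0$, we have
$(L\Phi,a(F)\Psi)=([a^\dagger(F),L]\Phi,\Psi)$. Computing the commutator gives
\eqref{pull} integrated against $\bar F$. Thus \eqref{pull} holds a.e.\ for
these $\Phi$, and by continuity on $D(L)$.

Let $\omega=\omega(k)\leq1$ and $\Phi=(L+\omega_\nu)^{-1}\Xi$ with $\|\Xi\|=1$.
Then $\|L\Phi\|\leq1$ and $\|\Phi\|_L\leq1/\omega$. So the spin term in the
braces is at most $1/2m$. Write $\epsilon\ex^{-ikx}=\epsilon+\jx f$, where
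$\|f\|_\infty\leq\omega$. By \eqref{ims} with $\chi=\epsilon\cdot x$, we have
$|j_\epsilon(\Phi,\Psi)|\leq C$. By \eqref{cur} and Step 1,
$$|j_{\jx f}(\Phi,\Psi)|
=\Big|j_f(\Phi,\jx\Psi)+\frac i{2m}\big(\Phi,(f\cdot\nabla\jx)\Psi\big)\Big|\leq C .$$
Hence $\|a(k)\Psi\|\leq C\omega^{-1/2}$. Finally, $1-\Pi_r$ is bounded by
$d\Gamma(1_{\{\omega<r\}})$, whose expectation in $\Psi$ is at most
$C\int_{\omega<r}\omega^{-1}dk\leq Cr^2$.

For $K=h(0)$, \eqref{pull} holds with $x=0$ and without the current term. The
conclusion is the same.
\end{proof}

\subsection{Compactness}

\begin{lemma}\label{comp}
Suppose that $\Psi_j\to0$ weakly and $L[\Psi_j]\to0$. Then
$\|\Pi_r\Psi_j\|\to0$ for every $r>0$. If $\nu>0$, then $\|\Psi_j\|\to0$.
\end{lemma}

The proof is given in Section 7. The following consequence is known in
substance \cite{Ge,GLL,LMS,Ta}. We include it in order to cover all cutoffs in
{\bf (A)}.

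\begin{proposition}\label{exist}
$\ma(K)$ is finite, positive and even.
\end{proposition}

\begin{proof}
A weak limit of a normalized minimizing sequence is a ground state or zero, by
lower semicontinuity. For $\nu>0$ it is not zero, by Lemma \ref{comp}. So
$K+\nu N$ has a normalized ground state $\Psi_\nu$. As $\nu\to0$ these form a
minimizing sequence for $K$. By Lemma \ref{soft}, $\|\Pi_r\Psi_\nu\|\geq1/2$
for a fixed small $r$. By Lemma \ref{comp} for $K$, their weak limit points are
nonzero, so $K$ has a ground state. The same two lemmas exclude an infinite
orthonormal sequence of ground states. Evenness follows from $\theta^2=-1$.
\end{proof}

\section{The pinned spin}

\subsection{Ground states of $h(x)$}

\begin{proposition}\label{pin}
There is an isometry $G$ of $\C^2$ onto $\ker h(0)$ such that $UG=Gs$ and
$\theta G=G\theta_0$ for the symmetries of Subsection \ref{sym}. Moreover
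\begin{equation}\label{mag}
G^*B_3(0)G=\kappa\sigma_3\qquad\mbox{with a real constant }\kappa\neq0 .
\end{equation}
\end{proposition}

\begin{proof}
Conjugating by $(-1)^N$ if necessary, we may assume that $g:=e/2m>0$.

{\bf (Step 1)} Since $\vp$ is radial, there is a nonzero finite measure $\beta$
on $(0,\infty)$ with
$$(b_{0,\xi},F(\omega)b_{0,\xi'})=\xi\cdot\xi'\int Fd\beta .$$
It satisfies $\int\omega^jd\beta<\infty$ for $j\geq-3$. The map
$F\otimes\xi\mapsto F(\omega)b_{0,\xi}$ identifies $L^2(\beta)\otimes\C^3$ with
a subspace of $\mathcal W$ that reduces $\omega$, and $SO(3)$ acts on the
factor $\C^3$. Photons orthogonal to this subspace are free. They are absent
from all ground states, and we discard them.

Let $\be_1,\be_2,\be_3$ be the standard basis and
$\be_\pm:=(\be_1\pm i\be_2)/\sqrt2$. Put $a_l^\dagger:=a^\dagger(1\otimes\be_l)$
for $l=+,-,3$, and $\sigma_\pm:=(\sigma_1\pm i\sigma_2)/2$. A vector is a family
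of functions of the photon energies. Its components are indexed by the spin
$\uparrow$ or $\downarrow$ and the photon numbers $n_+,n_-,n_3$. The generator
$J_3=\frac12\sigma_3+n_+-n_-$ of rotations about the third axis commutes with
$h(0)$.

Let $f:=\omega^{-1}\otimes\be_3$, $Y_a:=\exp(a(a^\dagger(f)-a(f)))$ for
$a\in\R$, and $\beta_1:=\int\omega^{-1}d\beta>0$. Then
\begin{equation}\label{shift}
Y_a^*h(0)Y_a=h(0)+a\big(B_3(0)-2g\beta_1\sigma_3\big)+a^2\beta_1 .
\end{equation}
For $a=-2g$ this operator equals
$$h':=d\Gamma(\omega)+c_1\sigma_3+c_2-g(X+X^\dagger),\qquad
X^\dagger:=\sqrt2\,(\sigma_-a_+^\dagger+\sigma_+a_-^\dagger)+(2+\sigma_3)a_3^\dagger,$$
with real constants $c_1,c_2$. The first three terms of $h'$ are multiplication
operators. The operator $X^\dagger$ and its adjoint $X$ preserve pointwise
positivity.

{\bf (Step 2)} Let $\psi\in\ker h'$ have $J_3=\frac12$. Its pointwise modulus
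satisfies $h'[|\psi|]\leq h'[\psi]$, so $|\psi|\in\ker h'$. Suppose that one
component of $|\psi|$ vanishes. By the eigenvalue equation and positivity, the
same component of $X|\psi|$ vanishes. Hence $|\psi|$ vanishes in every
component that is reached from this one by a term of $X^\dagger$. Every
component with $J_3=\frac12$ is reached in finitely many such steps from
$(\uparrow;0,0,0)$. So $\psi=0$ if its component $(\uparrow;0,0,0)$, which is a
number, vanishes.

Thus the part of $\ker h'$ with $J_3=\frac12$ is at most one-dimensional. If it
is nonzero, it is spanned by a nonnegative vector $\psi_\uparrow$ whose
zero-photon component is positive. The same holds for $J_3=-\frac12$, with a
vector $\psi_\downarrow$.

{\bf (Step 3)} By Proposition \ref{exist}, $\ker h(0)$ is a nonzero
representation of $SU(2)$. It contains only half-integer spins, and each
irreducible summand has the weight $\frac12$. Since $Y_a$ commutes with $J_3$,
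Step 2 shows that $\ker h(0)$ is irreducible. The coherent vector
$Y_{2g}\Omega$ is nonnegative, so
$$(Y_{-2g}\psi_\uparrow,\uparrow\otimes\,\Omega)
=(\psi_\uparrow,\uparrow\otimes\,Y_{2g}\Omega)>0 .$$
Let $P_0$ be the projection onto $\ker h(0)$. Then
$v\mapsto P_0(v\otimes\Omega)$ is a nonzero intertwiner. By Schur's lemma a
positive multiple $G$ of it is an isometry onto $\ker h(0)$. All the symmetries
fix $\Omega$, so $UG=Gs$ and $\theta G=G\theta_0$.

{\bf (Step 4)} By rotation covariance, $G^*\sigma_lG=\zeta\sigma_l$ for
$l=1,2,3$, with a real constant $\zeta$. Since
$(\psi_\uparrow,\sigma_+\psi_\downarrow)>0$ and $Y_a$ commutes with $\sigma_+$,
we have $\zeta\neq0$. The expectation of \eqref{shift} in a vector of
$\ker h(0)$ is nonnegative for all $a$, so its linear term vanishes. This gives
\eqref{mag} with $\kappa=2g\beta_1\zeta$.
\end{proof}

We put $G_x:=T_xG$ and $P_x:=G_xG_x^*$. Then $P_x$ is the projection onto
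$\ker h(x)$. Both operators are norm continuous in $x$. The next lemma is our
substitute for a spectral gap of $h(x)$.

\begin{lemma}\label{adia}
Let $V_j$ be $(R,1)$-binding, with $R$ independent of $j$. Let $\Psi_j$ be a
normalized ground state of $H(V_j)$. If $\int h(x)[\Psi_j(x)]dx\to0$, then
$\int\|(1-P_x)\Psi_j(x)\|^2dx\to0$.
\end{lemma}

\begin{proof}
For $r,\eta\in(0,1)$ there is a constant $C_{r,\eta}$ with
$$\|\Pi_r(1-P_0)\psi\|\leq\eta\|\psi\|+C_{r,\eta}h(0)[\psi]^{1/2},\qquad\psi\in\Q .$$
Otherwise there would be unit vectors $\psi_l\perp\ker h(0)$ with
$h(0)[\psi_l]\to0$ and $\|\Pi_r\psi_l\|\geq\eta$. They would tend weakly to
zero, contrary to Lemma \ref{comp}. By Lemma \ref{soft},
$\|(1-\Pi_r)P_0\|\leq Cr$. Since $\Pi_r$ commutes with $T_x$, we get
$$\|(1-P_x)\psi\|\leq(\eta+Cr)\|\psi\|+C_{r,\eta}h(x)[\psi]^{1/2}+\|(1-\Pi_r)\psi\| .$$
Insert $\psi=\Psi_j(x)$, take the $L^2$-norm in $x$, and apply Lemma \ref{soft}
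to $\Psi_j$. The upper limit as $j\to\infty$ is at most $\eta+2Cr$, which is
arbitrarily small.
\end{proof}

\subsection{Main theorem I}

Let $u$ be a positive function such that $\nabla u/u$ is bounded and
$\Delta u/u\in L^2+L^\infty$. For $\Psi=u\psi$ in the form domain, integration
by parts gives
\begin{equation}\label{gst}
H\Big(\frac{\Delta u}{2mu}\Big)[u\psi]=\int u^2\E_\psi\,dx,\qquad
\hp\Big(\frac{\Delta u}{2mu}\Big)[u\psi]=\frac1{2m}\int u^2\|\nabla\psi\|^2dx .
\end{equation}
We also note the pointwise bound
\begin{equation}\label{grad}
\|\nabla\psi(x)\|^2\leq C\big(\E_\psi(x)+\|\psi(x)\|^2\big).
\end{equation}

\begin{theorem}\label{main1}
Assume {\bf (A)}. There is $Z_0$ such that $\ma(\pf(-Z/|x|))=2$ for all
$Z\geq Z_0$.
\end{theorem}

\begin{proof}
Let $u$ be the normalized positive multiple of $\ex^{-mZ|x|}$, and
$V_Z:=\Delta u/2mu=mZ^2/2-Z/|x|$. Let $v\in\C^2$ be a unit vector, and let
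$\chi\in C_0^\infty(\R^3)$ equal one near $0$. For
$\psi(x)=\chi(x)(1+iex\cdot A(0))Gv$, the function $\E_\psi$ is bounded and
continuous, and $\E_\psi(0)=0$. So \eqref{gst} gives $0\leq E(V_Z)\to0$ as
$Z\to\infty$. By \eqref{bind}, $V_Z$ is $(1,1)$-binding for large $Z$.

Let $\Psi_Z$ be any normalized ground state. By \eqref{gst} and \eqref{grad},
$\hp(V_Z)[\Psi_Z]\leq C$. The spectral gap of $\hp(V_Z)$ is $3mZ^2/8$. Hence
$\|\Psi_Z-u\otimes\psi_Z\|\leq C/Z$ for some $\psi_Z\in\K$. Lemma \ref{adia}
and the continuity of $P_x$ give $(1-P_0)\psi_Z\to0$. So for large $Z$ no
ground state is orthogonal to the two-dimensional space $u\otimes\Ran G$. Thus
the multiplicity is at most two. By Proposition \ref{exist} it equals two.
\end{proof}

\section{Hopping along wires}

\subsection{Arcs}

Let $\gamma:[0,\ell]\to\R^3$ be a polygonal arc, parametrized by length. On the
Hilbert space $X_\gamma:=H^1((0,\ell);\K)\cap L^2((0,\ell);\Q)$ define
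$$I_\gamma[\psi]:=\int_0^\ell\Big(\frac{\|D_\gamma\psi(s)\|^2}{2m}
+h(\gamma(s))[\psi(s)]\Big)ds,\qquad
D_\gamma:=\frac d{ds}-ie\gamma'(s)\cdot A(\gamma(s)).$$
As in \eqref{dia}, $|\frac d{ds}\|\psi\||\leq\|D_\gamma\psi\|$. It follows that
\begin{equation}\label{coer}
\|\psi\|_{X_\gamma}^2\leq C_\gamma\big(I_\gamma[\psi]+\|\psi(0)\|^2\big).
\end{equation}
For $v,v'\in\C^2$ put
$$Q_\gamma(v,v'):=\inf\big\{I_\gamma[\psi]\ \big|\ \psi\in X_\gamma,\
\psi(0)=G_{\gamma(0)}v,\ \psi(\ell)=G_{\gamma(\ell)}v'\big\}.$$
This is a nonnegative Hermitian quadratic form on $\C^2\oplus\C^2$. It is
invariant under $\theta_0\oplus\theta_0$, so its four blocks lie in $\HH$.
Hermitian elements of $\HH$ are real. Therefore
\begin{equation}\label{qform}
Q_\gamma(v,v')=a_\gamma\|v\|^2+a'_\gamma\|v'\|^2-2{\rm Re}(v',\tau_\gamma v),
\qquad a_\gamma,a_\gamma'\geq0,\quad\tau_\gamma\in\HH .
\end{equation}
We call $\tau_\gamma$ the \emph{hopping amplitude}. Subsection \ref{sym} and
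Proposition \ref{pin} give
\begin{equation}\label{cov}
\tau_{\gamma+y}=\tau_\gamma,\qquad\tau_{O\gamma}=s\tau_\gamma s^* .
\end{equation}

The \emph{corner} of size $\eps$ is the arc that runs straight from $0$ to
$\eps\be_1$, and then straight to $\eps(\be_1+\be_2)$.

\begin{lemma}\label{corner}
(1) If $\gamma$ is a sufficiently short straight segment, then $\tau_\gamma$ is
a positive real number.

(2) If $\gamma$ is the corner of size $\eps$, then as $\eps\to0$
$$4m\eps\,\tau_\gamma=r_\eps+\tfrac i2e\kappa\eps^2\sigma_3+o(\eps^2),$$
where $r_\eps$ is real and $r_\eps\to1$.
\end{lemma}

\begin{proof}
Let $\gamma$ be any arc of length $\ell\leq1$ from $0$ to $y$. Put
$$W(s):=\exp\Big(ie\int_0^s\gamma'\cdot A(\gamma)\Big)=\exp(ie\phi(f_s)),\qquad
f_s:=\int_0^sg_{\gamma(s'),\gamma'(s')}ds',$$
and $W_\gamma:=W(\ell)$. These unitary operators preserve $\Q$. Since the
components of $A$ commute, $(W^*\psi)'=W^*D_\gamma\psi$ for $\psi\in X_\gamma$.
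By $h\geq0$ and the Schwarz inequality,
$$Q_\gamma(v,v')\geq Q_\gamma^0(v,v'):=\frac1{2m\ell}\|G_yv'-W_\gamma Gv\|^2 .$$
For an upper bound take
$$\psi(s)=(1-s/\ell)W(s)Gv+(s/\ell)W(s)W_\gamma^*G_yv' .$$
The kinetic part of $I_\gamma[\psi]$ equals $Q^0_\gamma(v,v')$. Since $W(s)$
commutes with $B$,
$$W(s)^*h(\gamma(s))W(s)=h(\gamma(s))+e\phi(i\omega f_s)+e^2\|\sqrt\omega f_s\|^2
=h(0)+O(\ell)$$
as bounded forms on $\Q$. So $h(\gamma(s))[W(s)Gv]\leq C\ell\|v\|^2$. The second
term of $\psi$ is estimated in the same way, with $f_s-f_\ell$ and $h(y)$ in
place of $f_s$ and $h(0)$. Thus
$0\leq Q_\gamma-Q_\gamma^0\leq C\ell^2(\|v\|^2+\|v'\|^2)$, and
\begin{equation}\label{wil}
2m\ell\,\tau_\gamma=G_y^*W_\gamma G+O(\ell^3).
\end{equation}
The right-hand side tends to $1$ as $\ell\to0$.

(1) A straight segment is fixed by the reflection in every plane containing it.
For the plane with unit normal $\xi$ we have $s=\pm i\xi\cdot\sigma$ in
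\eqref{cov}. So $\tau_\gamma$ commutes with $\xi\cdot\sigma$ for two
independent $\xi$, and is real. By \eqref{wil} it is positive for small $\ell$.

(2) Let $\gamma_0$ be the chord of the corner. By (1) and \eqref{wil},
$G_y^*W_{\gamma_0}G=r_\eps+O(\eps^3)$ with real $r_\eps\to1$. By Stokes'
theorem, $W_\gamma=W_{\gamma_0}\exp(ieF)$, where $F$ is the integral of $B_3$
over the enclosed triangle. We have $\eps^{-2}F\to\frac12B_3(0)$ as operators
from $\Q$ to $\K$. Hence
$$\eps^{-2}(\exp(ieF)-1)G=ie\int_0^1\exp(iaeF)\,\eps^{-2}FG\,da
\longrightarrow\tfrac i2eB_3(0)G .$$
Also $W_{\gamma_0}^*G_y\to G$. The claim follows from \eqref{mag} and
\eqref{wil} with $\ell=2\eps$.
\end{proof}

\subsection{Links and networks}

A \emph{link} $\alpha$ is a simple polygonal arc, divided into consecutive arcs
$\gamma_1,\dots,\gamma_J$ with $\tau_{\gamma_l}\neq0$. We call these arcs its
\emph{cells}, and the division points its \emph{beads}. Define
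$$Q_\alpha(v,v'):=\inf\Big\{\sum_{l=1}^JQ_{\gamma_l}(v_{l-1},v_l)\ \Big|\
v_l\in\C^2,\ v_0=v,\ v_J=v'\Big\}.$$

\begin{lemma}\label{chain}
$Q_\alpha$ has the form \eqref{qform}, and its hopping amplitude $\tau_\alpha$
is a positive multiple of $\tau_{\gamma_J}\cdots\tau_{\gamma_1}$.
\end{lemma}

\begin{proof}
Let $J=2$. The number $a:=a'_{\gamma_1}+a_{\gamma_2}$ is positive, because
$Q_{\gamma_1}\geq0$ and $\tau_{\gamma_1}\neq0$. Minimizing over $v_1$ gives
$$Q_\alpha(v,v')=a_{\gamma_1}\|v\|^2+a'_{\gamma_2}\|v'\|^2
-a^{-1}\|\tau_{\gamma_1}v+\tau_{\gamma_2}^*v'\|^2 .$$
So $\tau_\alpha=a^{-1}\tau_{\gamma_2}\tau_{\gamma_1}$. The general case follows
by induction.
\end{proof}

Fix $n\geq1$ and distinct points $x_1,\dots,x_n$, called \emph{sites}. A
\emph{network} is a finite set of links, each running from a site
$x_{i(\alpha)}$ to a site $x_{j(\alpha)}$ with $i(\alpha)<j(\alpha)$. A link may
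meet the sites and the other links only at its endpoints. Sites and beads
together are called \emph{nodes}.

Let $\theta_0$ act componentwise on $(\C^2)^n$. Define the compact convex set
$$\Lambda:=\{\lambda=(\lambda_{ij})_{i,j=1}^n\mid\lambda_{ij}\in\HH,\
\lambda=\lambda^*,\ \Tr\lambda=0,\ \Tr\lambda^2\leq1\}$$
of operators on $(\C^2)^n$.

\begin{proposition}\label{net}
There are a network and real affine functions $c_\alpha\geq1$ and $d_i$ on
$\Lambda$ such that, for all $\lambda\in\Lambda$ and $v\in(\C^2)^n$,
\begin{equation}\label{real}
\sum_\alpha c_\alpha(\lambda)Q_\alpha(v_{i(\alpha)},v_{j(\alpha)})
+\sum_{i=1}^nd_i(\lambda)\|v_i\|^2=(v,\lambda v).
\end{equation}
\end{proposition}

\begin{proof}
Since $e\kappa\neq0$, Lemma \ref{corner} (2) provides a corner with
$\tau/|\tau|=\exp(i\vartheta\,\xi\cdot\sigma)$, where $|\xi|=1$ and
$0<\vartheta<1/4$. By \eqref{cov}, a rotation of the corner makes $\xi$ any unit
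vector. Place $J$ translates of the rotated corner end to end. By Lemma
\ref{chain} the resulting staircase is a link with
$\tau/|\tau|=\exp(iJ\vartheta\,\xi\cdot\sigma)$. Suitable $\xi$ and $J\geq1$
bring this within distance $1/4$ of any given unit quaternion.

For each pair $i<j$ take eight staircases, approximating
$\pm1,\pm i\sigma_1,\pm i\sigma_2,\pm i\sigma_3$ in this sense. Translate all
the staircases so that they are disjoint and avoid the sites. Join $x_i$ to the
beginning of each of its eight staircases, and the end to $x_j$, by polygonal
arcs. In $\R^3$, arcs in general position produce no further intersections.
Divide these arcs into short straight cells. By Lemmas \ref{corner} (1) and
\ref{chain}, these cells do not change $\tau/|\tau|$.

Every unit vector of $\HH\cong\R^4$ has a coordinate of modulus at least $1/2$.
So every nonzero real linear functional on $\HH$ is positive on one of the
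eight amplitudes $\tau_\alpha$ of the pair $(i,j)$. Hence $0$ is an interior
point of their convex hull. They therefore span $\HH$ and satisfy a linear
relation with strictly positive coefficients. Choose a solution of
$\sum_\alpha c_\alpha\tau_\alpha=-\lambda_{ji}$ that is linear in $\lambda$.
Adding a large multiple of the relation makes $c_\alpha\geq1$ on $\Lambda$. Now
the off-diagonal blocks of the two sides of \eqref{real} agree. The diagonal
blocks are real numbers, and are matched by the choice of $d_i$.
\end{proof}

\section{Proof of $\ma(\pf)=2n$}

\subsection{The potentials}

Fix the network of Proposition \ref{net}, and $R$ such that it lies in
$\B_{R-1}$ together with the sites. For $0<t<1$ and $\lambda\in\Lambda$ define
the measure
$$\mu:=\sum_{i=1}^n\delta_{x_i}+\sqrt t\sum_{z\ {\rm bead}}\delta_z
+t\sum_\alpha c_\alpha(\lambda)\,ds_\alpha ,$$
where $ds_\alpha$ is arc length on $\alpha$. The sites will carry almost all of
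the probability. The beads carry almost none, but their weight is large
compared with that of the links. This will force the wave function into
$\ker h(z)$ at each bead $z$.

Let $\rho$ be the probability density proportional to
$\exp(-1/(1-|y/t^2|^2))$ on $|y|<t^2$, and zero elsewhere. It is smooth and
even, and the Hessian of $-\log\rho$ is at least $2t^{-4}$. The
Brascamp--Lieb inequality \cite[Theorem 4.1]{BL} gives
\begin{equation}\label{poin}
\int\rho\,\Big\|f-\int\rho f\Big\|^2\leq t^4\int\rho\,\|\nabla f\|^2
\end{equation}
for $H^1$-functions $f$, which may be vector valued. Fix a smooth positive
function $w_\infty$ equal to $|x|^{-2}\exp(-4\sqrt m|x|)$ outside $\B_R$. Define
$$u:=(\rho*\mu+t^2w_\infty)^{1/2},\qquad
V_{t,\lambda}:=\frac{\Delta u}{2mu}
+\frac1{u^2}\Big(t\sum_id_i(\lambda)\rho(\cdot-x_i)+t^2w_\infty\Big).$$
The potential $V_{t,\lambda}$ is smooth, equals $3$ outside $\B_R$, and is
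continuous in $\lambda$ in the supremum norm. By \eqref{gst},
\begin{equation}\label{energy}
H(V_{t,\lambda})[u\psi]=\int\rho*\E_\psi\,d\mu
+t^2\int w_\infty\big(\E_\psi+\|\psi\|^2\big)dx+t\sum_id_i(\lambda)p_i ,
\end{equation}
where $p_i:=(\rho*\|\psi\|^2)(x_i)$. Note that $\sum_ip_i\leq\|u\psi\|^2$.
Likewise $\hp(V_{t,\lambda})\geq-Ct$. We take $t$ so small that $Ct\leq1/2$.

Let $\mathcal S$ be the algebraic tensor product $C_0^\infty(\B_R)\otimes\Q$,
and put
$$E_R(V):=\inf\{H(V)[\Psi]\mid\Psi\in\mathcal S,\ \|\Psi\|=1\}\geq E(V).$$
For use in Section 6 we allow perturbations of $V_{t,\lambda}$. A family of real
potentials $V'_{t,\lambda}$, continuous in $\lambda$ with values in
$L^2+L^\infty$, is called \emph{admissible} if the following hold for all small
$t$ and all $\lambda\in\Lambda$.
\begin{description}
\item[(P1)] $V_{t,\lambda}-V'_{t,\lambda}\leq t^2(\hp(V_{t,\lambda})+1)$ as
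forms on $H^1(\R^3)$.
\item[(P2)] $E(V'_{t,\lambda})\leq E_R(V_{t,\lambda})+t^2$.
\item[(P3)] $V'_{t,\lambda}\geq2$ outside $\B_{R+2}$.
\end{description}
The family $V_{t,\lambda}$ itself is admissible.

\subsection{The effective Hamiltonian}

In this subsection $t\to0$ along a sequence, and $\lambda_t\to\lambda$ in
$\Lambda$. The objects $\mu$ and $u$ are formed with $(t,\lambda_t)$.

\begin{lemma}\label{upper}
$\limsup t^{-1}E_R(V_{t,\lambda_t})\leq\min\spec\lambda$.
\end{lemma}

\begin{proof}
Let $v\in(\C^2)^n$ be a unit vector and $\eta>0$. We construct
$\psi\in\mathcal S$, independent of $t$, such that
\begin{equation}\label{trial}
\psi(x_i)=G_{x_i}v_i,\qquad\E_\psi=0\mbox{ at all nodes},\qquad
\int\E_\psi\,ds_\alpha<Q_\alpha(v_{i(\alpha)},v_{j(\alpha)})+\eta .
\end{equation}
Choose vectors $v_z\in\C^2$ at the beads, and functions
$\psi_\gamma\in X_\gamma$ on the cells with endpoint values $G_zv_z$, that
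attain each $Q_\alpha$ up to $\eta/2$. Here $v_{x_i}:=v_i$. Start with
$$\psi^{(1)}(x):=\sum_{z\ {\rm node}}\chi_z(x)\big(1+ie(x-z)\cdot A(z)\big)G_zv_z ,$$
where the $\chi_z\in C_0^\infty(\B_R)$ have disjoint supports and equal one near
$z$. Then $\psi^{(1)}\in\mathcal S$, since $\Ran G_z\subset D(\hf)$. At each
node, $\psi^{(1)}(z)=G_zv_z$ and $D\psi^{(1)}(z)=0$. The two corrections below
vanish near the nodes.

On a cell $\gamma$, the function $\psi_\gamma-\psi^{(1)}\circ\gamma$ vanishes at
the endpoints. So its sine series converges in $X_\gamma$. It can therefore be
approximated in $X_\gamma$ by finite sums of terms $f(s)\varphi$, where
$\varphi\in\Q$ and $f$ is smooth, zero near the endpoints and constant near
each vertex of $\gamma$. Such an $f$ extends to a function in
$C_0^\infty(\B_R)$ that vanishes near the rest of the network. Adding these
terms gives $\psi^{(2)}\in\mathcal S$, for which $I_\alpha[\psi^{(2)}\circ\alpha]$
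is less than $Q_\alpha+\eta$ on every link.

It remains to make the normal components of $D\psi$ small. On each open
straight piece of a cell, let $y_1,y_2$ be normal coordinates. Approximate
$s\mapsto D_{y_a}\psi^{(2)}$ in $L^2(ds;\K)$ by a finite sum $F_a(s)$ of terms
$f(s)\varphi$, with $\varphi\in\Q$ and $f$ smooth and compactly supported in the
piece. Subtract $\chi(y)\sum_ay_aF_a(s)$, where $\chi$ is a smooth cutoff with
small support and $\chi(0)=1$. This leaves the values on the network unchanged,
and makes the normal components arbitrarily small in $L^2(ds)$. We obtain
\eqref{trial}.

The function $\E_\psi$ is smooth and compactly supported, so
$\rho*\E_\psi=\E_\psi+O(t^2)$ uniformly. Also $p_i\to\|v_i\|^2$ and
$\|u\psi\|\to1$. By \eqref{energy}, \eqref{trial} and \eqref{real},
$$\limsup t^{-1}H(V_{t,\lambda_t})[u\psi]\leq(v,\lambda v)+C\eta .$$
Since $u\psi\in\mathcal S$, the lemma follows.
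\end{proof}

Define $S_{t,\lambda}:L^2(\R^3;\K)\to(\C^2)^n$ by
$$(S_{t,\lambda}\Psi)_i:=\int\frac{\rho(x-x_i)}{u(x)}\,G_x^*\Psi(x)\,dx .$$
This operator is a contraction, it is norm continuous in $\lambda$, and
$S_{t,\lambda}\theta=\theta_0S_{t,\lambda}$.

\begin{lemma}\label{lower}
Let $V'$ be admissible, and let $\Psi_t$ be a normalized ground state of
$H(V'_{t,\lambda_t})$. Then every limit point $v$ of
$v^t:=S_{t,\lambda_t}\Psi_t$ satisfies
$$\|v\|=1,\qquad(v,\lambda v)=\min\spec\lambda .$$
\end{lemma}

\begin{proof}
We may assume that $v^t\to v$. Write $\Psi_t=u\psi$, suppressing the index $t$
on $\psi$.

{\bf (Step 1)} By {\bf (P1)} and \eqref{dia},
$(1-t^2)H(V_{t,\lambda_t})[\Psi_t]\leq E(V'_{t,\lambda_t})+t^2$. So {\bf (P2)}
and Lemma \ref{upper} give
\begin{equation}\label{up}
\limsup t^{-1}H(V_{t,\lambda_t})[\Psi_t]\leq\min\spec\lambda .
\end{equation}
The last term of \eqref{energy} is $O(t)$. The other terms are nonnegative, so
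they are $O(t)$ too. Thus $\int u^2\E_\psi\,dx=O(t)$, and
\begin{equation}\label{apriori}
\rho*\E_\psi=O(\sqrt t)\mbox{ at all nodes},\qquad
\int\rho*\E_\psi\,ds_\alpha=O(1),\qquad t^2\int w_\infty\|\psi\|^2=O(t).
\end{equation}

{\bf (Step 2)} We show that $\|v\|=1$. By \eqref{dia} and the Schwarz
inequality, the function $F:=(1+\rho*\|\psi\|^2)^{1/2}$ satisfies
$|\nabla F|^2\leq2m\,\rho*\E_\psi$. Since $F(x_i)^2\leq2$, \eqref{apriori}
shows that $F$ is bounded on the network, uniformly in $t$. So beads and links
contribute $O(\sqrt t)$ to
$$1=\int\rho*\|\psi\|^2d\mu+t^2\int w_\infty\|\psi\|^2 .$$
Hence $\sum_ip_i\to1$.

By \eqref{grad}, \eqref{apriori} and \eqref{poin}, $\psi$ is within $O(t^2)$ of
a constant vector $\bar\psi_i$ in $L^2(\rho(x-x_i)dx;\K)$. Therefore
$p_i-\|\bar\psi_i\|^2\to0$ and $v_i^t-G_{x_i}^*\bar\psi_i\to0$. By {\bf (P2)},
{\bf (P3)} and \eqref{bind}, the potentials $V'_{t,\lambda_t}$ are
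$(R+2,1)$-binding for small $t$. So Lemma \ref{adia} applies to $\Psi_t$. Since
$\rho(\cdot-x_i)\leq u^2$, it gives $(1-P_{x_i})\bar\psi_i\to0$. Hence
$p_i\to\|v_i\|^2$, and $\|v\|=1$.

{\bf (Step 3)} Define the covariant average
$$\tilde\psi(x):=\int\rho(y)\,T_y^*\psi(x+y)\,dy .$$
It is $C^1$ with values in $\K$ and continuous with values in $\Q$. We have
$\|\tilde\psi(x_i)\|\leq1$ and $G_{x_i}^*\tilde\psi(x_i)=v_i^t$. Translation
covariance and Jensen's inequality give
$\E_{\tilde\psi}\leq\rho*\E_\psi$ at every point.

By \eqref{apriori} and \eqref{coer}, $\tilde\psi\circ\alpha$ is bounded in
$X_\alpha$ for every link. Along a subsequence it converges weakly to some
$\psi_\alpha$. Then the values at each node $z$ of $\alpha$ converge weakly in
$\K$. Since $h(z)[\tilde\psi(z)]=O(\sqrt t)$, lower semicontinuity shows that
the value of $\psi_\alpha$ at $z$ lies in $\Ran G_z$. At a site $x_i$ it equals
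$G_{x_i}v_i$. So $I_\alpha[\psi_\alpha]\geq Q_\alpha(v_{i(\alpha)},v_{j(\alpha)})$.
By \eqref{energy}, weak lower semicontinuity of $I_\alpha$, Step 2 and
\eqref{real}, we have along the subsequence
$$\liminf t^{-1}H(V_{t,\lambda_t})[\Psi_t]\geq
\sum_\alpha c_\alpha(\lambda)I_\alpha[\psi_\alpha]+\sum_id_i(\lambda)\|v_i\|^2
\geq(v,\lambda v).$$
Comparison with \eqref{up} finishes the proof.
\end{proof}

\subsection{Main theorem II}

\begin{theorem}\label{main2}
Assume {\bf (A)}, and let $n\geq1$. For every admissible family $V'$ and every
sufficiently small $t$, there is $\lambda\in\Lambda$ such that
$$\ma(\pf(V'_{t,\lambda}))=2n .$$
In particular there is a real $V\in C_0^\infty(\R^3)$ with $\ma(\pf(V))=2n$.
\end{theorem}

\begin{proof}
By Lemma \ref{upper}, {\bf (P2)} and the compactness of $\Lambda$, we have
$E(V'_{t,\lambda})\leq1$ for all small $t$ and all $\lambda$. So ground states
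exist, by {\bf (P3)}, \eqref{bind} and Proposition \ref{exist}. A nonzero
traceless Hermitian matrix has a negative eigenvalue. Hence Lemma \ref{lower}
and compactness show the following for all small $t$. For every
$\lambda\in\Lambda$ and every ground state $\Psi\neq0$ of $H(V'_{t,\lambda})$,
the vector $v=S_{t,\lambda}\Psi$ satisfies
\begin{equation}\label{sign}
\|v\|\geq\tfrac12\|\Psi\|,\qquad\mbox{and}\qquad
(v,\lambda v)<0\ \mbox{ if }\Tr\lambda^2=1 .
\end{equation}
Fix such a $t$. Let $\mathcal M(\lambda)\subset(\C^2)^n$ be the image under
$S_{t,\lambda}$ of the space of ground states. It is a nonzero
$\theta_0$-invariant subspace. By \eqref{sign} its dimension is
$\ma(\pf(V'_{t,\lambda}))$. We must find $\lambda$ with
$\mathcal M(\lambda)=(\C^2)^n$.

The graph of $\mathcal M$ is closed. Indeed, let $\lambda_j\to\lambda$ and
$S_{t,\lambda_j}\Psi_j\to v$, where $\Psi_j$ is a ground state for $\lambda_j$.
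By \eqref{sign} the $\Psi_j$ are bounded. Let $\Psi$ be a weak limit point. The
number $E(V'_{t,\lambda})$ and the vectors $H(V'_{t,\lambda})\Phi$, for
$\Phi\in D(\Delta)\cap D(\hf)$, are continuous in $\lambda$. So $\Psi$ lies in
the ground state space for $\lambda$, and $v=S_{t,\lambda}\Psi$.

Let $\mathcal D$ be the compact convex set of matrices $\varrho\geq0$ on
$(\C^2)^n$ that have trace one and commute with $\theta_0$. To
$(\lambda,\varrho)\in\Lambda\times\mathcal D$ assign the set
$$\big\{\lambda'\in\Lambda\ \big|\ \Tr(\lambda'\varrho)
=\max_{\lambda''\in\Lambda}\Tr(\lambda''\varrho)\big\}\times
\big\{\varrho'\in\mathcal D\ \big|\ \Ran\varrho'\subset\mathcal M(\lambda)\big\}.$$
This set is convex. It is nonempty, since the second factor contains the
normalized projection onto $\mathcal M(\lambda)$. The assignment has a closed
graph. By Kakutani's theorem it has a fixed point $(\lambda,\varrho)$.

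Suppose that $\varrho\neq(2n)^{-1}1$. Then the maximizer $\lambda$ is a positive
multiple of $\varrho-(2n)^{-1}1$, with $\Tr\lambda^2=1$ and
$\Tr(\lambda\varrho)>0$. But $\Ran\varrho\subset\mathcal M(\lambda)$ and
\eqref{sign} give $\Tr(\lambda\varrho)<0$. This is a contradiction. So
$\varrho=(2n)^{-1}1$ and $\mathcal M(\lambda)=(\C^2)^n$.

For the last assertion take $V'_{t,\lambda}=V_{t,\lambda}$ and
$V=V_{t,\lambda}-3$.
\end{proof}

\section{Examples: one-electron molecules}

\subsection{Approximation by equal point charges}

The potential of positive nuclei is subharmonic, while $V_{t,\lambda}$ is not.
We get around this by allowing the approximating potential to be very large on
a set of small capacity.

We use the following theorem of Bondarenko, Radchenko and Viazovska \cite{BRV}.
There is $c>0$ such that, for every large $M$, there are points
$\zeta_1,\dots,\zeta_M\in S^2$ with mutual distances at least $cM^{-1/2}$, for
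which the average over the $\zeta_l$ of every polynomial of degree at most
$cM^{1/2}$ equals its average over $S^2$. By Jackson's theorem on polynomial
approximation, it follows that for every $j\geq1$ and $f\in C^j(S^2)$,
\begin{equation}\label{design}
\Big|\frac1M\sum_{l=1}^Mf(\zeta_l)-\frac1{4\pi}\int_{S^2}f\Big|
\leq C_jM^{-j/2}\|f\|_{C^j}.
\end{equation}

\begin{lemma}\label{coul}
Let $Z>0$ and $\eta>0$. Let $V_\lambda$, $\lambda\in\Lambda$, be bounded real
potentials, continuous in $\lambda$ in the supremum norm. Then there are
$M\geq1$, numbers $a(\lambda)$ and distinct points
$R_1(\lambda),\dots,R_M(\lambda)$, continuous in $\lambda$, such that
$$V'_\lambda(x):=a(\lambda)-\sum_{l=1}^M\frac Z{|x-R_l(\lambda)|}$$
satisfies
$$V_\lambda-V'_\lambda\leq\eta(1-\Delta),\qquad
E(V'_\lambda)\leq E_R(V_\lambda)+\eta,\qquad
V_\lambda'\geq2\mbox{ outside }\B_{R+2}.$$
\end{lemma}

\begin{proof}
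Let $0<\eps<1$. All estimates below are uniform in $\lambda$.

{\bf (Step 1)} \emph{Reduction to a harmonic potential.}
The functions $|x-y|^{-1}$, $y\neq0$, span a dense subspace of
$L^2(\B_{R+1})$. Indeed, a function orthogonal to all of them has zero Newton
potential. By a partition of unity on $\Lambda$ and Sobolev's inequality, we
find a finite sum $Y_\lambda=\sum_jq_j(\lambda)|x-y_j|^{-1}$, with continuous
real $q_j$, such that
\begin{equation}\label{harm}
|Y_\lambda-V_\lambda|\,1_{\B_{R+1}}\leq\eps(1-\Delta).
\end{equation}
Let $\mathcal L$ be the union of the rays $\{sy_j\mid s\geq1\}$. It has capacity
zero, so $C_0^\infty(\B_R\setminus\mathcal L)$ is dense in $H_0^1(\B_R)$. By
compactness of $\Lambda$ there is a compact set
$\mathcal C\subset\B_R\setminus\mathcal L$ with the following property. For each
$\lambda$, some normalized $\Psi_\lambda\in\mathcal S$ supported in $\mathcal C$
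satisfies $H(V_\lambda)[\Psi_\lambda]\leq E_R(V_\lambda)+\eps$.

The compact set $\{sx\mid x\in\mathcal C,\ 0\leq s\leq1\}$ does not meet
$\mathcal L$. So there is a domain $\mathcal O$ with
$\mathcal C\subset\mathcal O\subset\B_{R+1}$, whose closure contains no $y_j$,
and whose boundary $\Sigma$ is a smooth radial graph over $S^2$. The function
$Y_\lambda$ is harmonic near $\overline{\mathcal O}$.

{\bf (Step 2)} \emph{A positive surface charge.}
Let $\tilde Y_\lambda$ and $\Phi$ be the continuous functions on $\R^3$ that are
harmonic outside $\overline{\mathcal O}$ and satisfy
$$\tilde Y_\lambda=Y_\lambda,\ \ \Phi=0\ \mbox{ on }\overline{\mathcal O},\qquad
\tilde Y_\lambda\to0,\ \ \Phi\to1\ \mbox{ at infinity}.$$
Then $\Phi>0$ outside $\overline{\mathcal O}$. For every $a\in\R$,
$$\tilde Y_\lambda(x)+a\Phi(x)
=a-\int_\Sigma\frac{a\varsigma(y)+\varsigma_\lambda(y)}{|x-y|}\,dS(y),$$
where $4\pi\varsigma$ and $4\pi\varsigma_\lambda$ are the jumps of the normal
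derivatives of $\Phi$ and $\tilde Y_\lambda$. These densities are smooth by
elliptic regularity, $\varsigma_\lambda$ is linear in the $q_j(\lambda)$, and
$\varsigma>0$ by Hopf's lemma.

Given $M$, define $a=a(\lambda)$ by
$\int_\Sigma(a\varsigma+\varsigma_\lambda)dS=ZM$. From now on $M\to\infty$, and
everything chosen before $M$ is fixed. Then $a$ is comparable to $M$. The
probability densities $(a\varsigma+\varsigma_\lambda)/ZM$ are bounded below by a
positive constant and bounded in every $C^j$, uniformly for large $M$.

{\bf (Step 3)} \emph{Discretization.}
By Moser's theorem \cite{Mo} there is a diffeomorphism
$F_\lambda:S^2\to\Sigma$ that carries normalized area to this probability
measure. Explicitly, identify $\Sigma$ with $S^2$ radially, and let $f$ be the
density relative to normalized area. Then $F_\lambda$ is the time-one map of
the vector field $\nabla\Delta_{S^2}^{-1}(1-f)/(1-s+sf)$, $0\leq s\leq1$. So
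$F_\lambda$ is continuous in $\lambda$, and $F_\lambda^{\pm1}$ are bounded in
every $C^j$, uniformly in $M$. We put $R_l(\lambda):=F_\lambda(\zeta_l)$.

Let $r:=M^{-2/5}$. Choose a smooth function $k_r$ with
$0\leq k_r(x)\leq|x|^{-1}$, with $k_r(x)=|x|^{-1}$ for $|x|\geq r$, and with
$\|k_r\|_{C^j}\leq C_jr^{-1-j}$. By \eqref{design} with $j=15$,
$$\sup_x\Big|Z\sum_lk_r(x-R_l)
-\int_\Sigma k_r(x-y)(a\varsigma+\varsigma_\lambda)(y)\,dS(y)\Big|
\leq CM^{1-15/2}r^{-16}=CM^{-1/10}.$$
Consequently, with errors uniform in $x$,
\begin{align}
V'_\lambda&=\tilde Y_\lambda+a\Phi+o(1)&&\mbox{where }{\rm dist}(x,\Sigma)\geq r,
\label{far}\\
V'_\lambda&\geq\tilde Y_\lambda+a\Phi-W-o(1)&&\mbox{everywhere},\label{near}
\end{align}
where $W(x):=Z\sum_l|x-R_l|^{-1}1_{\{|x-R_l|<r\}}$.

{\bf (Step 4)} \emph{The Coulomb singularities.}
For $f\in H^1(\R^3)$, Sobolev's inequality on the unit ball and scaling give
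$$\int_{\B_r}\frac{|f|^2}{|x|}\leq C\int_{\B_r}\big(r|\nabla f|^2+r^{-1}|f|^2\big).$$
By the separation of the $\zeta_l$, no point lies within distance $r$ of more
than $CMr^2=CM^{1/5}$ nuclei. Let $d$ be the signed distance to $\Sigma$,
positive outside $\mathcal O$. Then
$$\int W|f|^2\leq CM^{1/5}\Big(r\|\nabla f\|^2+r^{-1}\int_{|d|<r}|f|^2\Big).$$
Put $b:=M^{-1/3}>r$. By Hopf's lemma, $a\Phi\geq cMb$ where $b<d<2b$.
Integration along the normals to $\Sigma$ gives
$$r^{-1}\int_{|d|<r}|f|^2\leq Cb\|\nabla f\|^2+Cb^{-1}\int_{b<d<2b}|f|^2
\leq CM^{-1/3}\Big(\|\nabla f\|^2+\int a\Phi|f|^2\Big).$$
Hence $W\leq CM^{-2/15}(-\Delta+a\Phi)$.

{\bf (Step 5)} \emph{Conclusion.}
By \eqref{near} and Step 4,
$$V_\lambda-V'_\lambda\leq\big(V_\lambda-\tilde Y_\lambda-\tfrac12a\Phi\big)_+
+o(1)(1-\Delta).$$
Inside $\mathcal O$ the first term is controlled by \eqref{harm}. Outside
$\mathcal O$ it is at most $(C-cM\Phi)_+$, which tends to zero in $L^2$ by
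dominated convergence. Thus $V_\lambda-V'_\lambda\leq(\eps+o(1))(1-\Delta)$.

By \eqref{far}, $V'_\lambda=Y_\lambda+o(1)$ on $\mathcal C$. By \eqref{harm} and
\eqref{dia},
$$E(V'_\lambda)\leq H(V'_\lambda)[\Psi_\lambda]
\leq E_R(V_\lambda)+\eps(2+\|D\Psi_\lambda\|^2)+o(1).$$
Here $\|D\Psi_\lambda\|^2\leq2m(E_R(V_\lambda)+1+\|V_\lambda\|_\infty)$ is
bounded independently of $\eps$. Finally, \eqref{far} shows that
$V'_\lambda\to\infty$ uniformly outside $\B_{R+2}$. It remains to choose $\eps$
small and then $M$ large.
\end{proof}

\subsection{Main theorem III}

\begin{theorem}\label{main3}
Assume {\bf (A)}, and let $Z>0$. For every $n\geq1$ there are $M\geq1$ and
distinct points $R_1,\dots,R_M\in\R^3$ such that
$$V(x)=-\sum_{l=1}^M\frac Z{|x-R_l|}\qquad\mbox{satisfies}\qquad\ma(\pf(V))=2n .$$
Conversely, $\ma(\pf(V))\in\{2,4,6,\dots\}$ for every potential of this form.
\end{theorem}

\begin{proof}
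Fix a small $t$. The potentials $V_{t,\lambda}$ are bounded uniformly in
$\lambda$, and $\hp(V_{t,\lambda})\geq-1/2$. So there is $\eta\in(0,t^2]$ with
$\eta(1-\Delta)\leq t^2(\hp(V_{t,\lambda})+1)$ for all $\lambda$. Apply Lemma
\ref{coul} to $V_{t,\lambda}$ with this $\eta$. Doing so for every small $t$
produces an admissible family. The first assertion follows from Theorem
\ref{main2}, since the constant $a(\lambda)$ does not affect the multiplicity.

For the converse, $\hp(V)$ has a negative lowest eigenvalue. The inequality
$E(V)\leq E(0)+\inf\spec\hp(V)$ is \cite[Theorem 3.1]{GLL}. Its proof rests on
translation invariance and does not depend on the form of the cutoff; see also
\cite[Subsection 5.3]{H05}. Since $V$ vanishes at infinity, it is
$(R,c)$-binding for some $R$ and $c$. So Proposition \ref{exist} applies.
\end{proof}

\subsection{Concluding remarks}

Our theorems are consistent with \cite{HS,H05}, where the potential is fixed
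before $e$ is taken small. They show that the restriction on $e$ in those
papers can be neither removed nor made independent of the potential. They also
rule out any Perron--Frobenius argument that would give multiplicity two for
all potentials.

The degeneracy is obtained by tuning the $2n^2-n-1$ real parameters $\lambda$.
The possibility of tuning is stable: for small $t$, any perturbation of
$V_{t,\lambda}$ that is continuous in $\lambda$ and has supremum norm at most
$t^2/2$ is admissible. We do not estimate the number of nuclei in Theorem
\ref{main3}, and the nuclei are not claimed to be in equilibrium.

We do not decide whether the multiplicity is two, at arbitrary coupling, for a
generic potential, for a single nucleus of arbitrary charge, or for the
translation invariant model at fixed total momentum.

\section{Appendix}

\subsection{Proof of Lemma \ref{comp}}

We discretize the photon energy, following Glimm and Jaffe \cite{GJ} and Arai
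and Hirokawa \cite{AH}. Let $K=H(V)$; for $K=h(0)$ omit the variable $x$ and the
localization. If $\nu>0$ take $r=\nu$. In both cases it suffices to prove
$\Pi\Psi_j\to0$, where $\Pi:=\Gamma(1_{\{\omega_\nu\geq r\}})$. We may assume
$\|\Psi_j\|\leq1$.

Let $0<\eps<1$. Choose smooth real functions with $\chi_0^2+\chi_1^2=1$, such
that $\chi_0$ has compact support, $\chi_1=0$ on $\B_R$, and
$|\nabla\chi_0|^2+|\nabla\chi_1|^2\leq2m\eps$. The IMS formula gives
$$L[\chi_0\Psi_j]+L[\chi_1\Psi_j]\leq\eps+o(1).$$
By the binding condition, $\|\chi_1\Psi_j\|^2\leq2\eps/c+o(1)$.

For $0<q<1$ put $\omega':=rq^{l+1}$ on the shell
$\{rq^{l+1}\leq\omega_\nu<rq^l\}$, $l\in\mathbb Z$. Then
$q\omega_\nu\leq\omega'\leq\omega_\nu$, and $\omega'\geq r$ where
$\omega_\nu\geq r$. The form factors $g_{x,\xi}$ and $b_{x,\xi}$ with
$x\in{\rm supp}\,\chi_0$ and $|\xi|\leq1$ form a compact subset of
$\mathcal W$. Restrict finitely many of them to finitely many shells in
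$\{\omega_\nu\geq r\}$, and let $\pi$ be the projection onto the span of these
restrictions. Then $\pi$ has finite rank and commutes with $\omega'$. It can be
chosen so that $\pi':=1_{\{\omega_\nu\geq r\}}-\pi$ is as small as we like on
this compact set.

Consider vectors supported in ${\rm supp}\,\chi_0$. On them let $L'$ be the form
obtained from $L$ by replacing $\omega_\nu$ with $\omega'$ and applying $1-\pi'$
to all form factors. For $q$ near one and suitable $\pi$, we have
$\pm(L'-L)\leq\eps(L+1)$. In particular $L'\geq-\eps$. In $L'$ the photons in
$\Ran\pi'$ form a free tensor factor, and each has energy at least $r$.
Therefore
$$L'\geq-\eps+r\,d\Gamma(\pi')\geq-\eps+r(\Pi-\Gamma(\pi)).$$
It follows that $r\|(\Pi-\Gamma(\pi))\chi_0\Psi_j\|^2\leq4\eps+o(1)$.

The operator $\Gamma(\pi)\chi_0(L+1)^{-1/2}$ is compact. This follows from
Rellich's theorem, the finite rank of $\pi$, and the bound
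$rN\Pi\leq d\Gamma(\omega_\nu)$. Since $(L+1)^{1/2}\Psi_j\to0$ weakly, we get
$\Gamma(\pi)\chi_0\Psi_j\to0$. Altogether
$$\limsup_j\|\Pi\Psi_j\|^2\leq2\eps/c+4\eps/r .$$
Since $\eps$ is arbitrary, the lemma follows.\qed

\end{document}
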